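\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Had}{{\cal H}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\gnu}{{\rm gnu}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Hadamard difference sets in almost all groups of order $4^tm^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group containing a Hadamard difference set has order $4^tm^2$ with $m$ odd. We prove that this condition is almost always sufficient: for every fixed odd $m$, the proportion of the groups of order $4^tm^2$ that contain a Hadamard difference set tends to $1$ as $t$ grows. All isomorphism types are counted, with no assumption of nilpotency or solvability. It follows that almost all finite groups of square order contain a difference set. The proof has two parts. We construct signature sets on nonabelian groups with arbitrary odd part, using anticommuting elements of twisted group rings. We then show by enumeration that almost every group has the structure which the construction needs.
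\end{abstract}

\section{Motivation and Overview}

A $(v,k,\lambda)$ \emph{difference set} is a $k$-subset of a group $G$ of order $v$ whose quotients $xy^{-1}$ cover each nonidentity element exactly $\lambda$ times. The basic problem of the subject is to decide which groups contain one. We study this problem for the \emph{Hadamard} parameters $(4N^2,2N^2-N,N^2-N)$.

For $X=\sum a_gg$ in $\Z G$, write $X^*=\sum a_gg^{-1}$. Represent a subset of $G$ by the element $D$ of $\Z G$ with coefficient $-1$ on the subset and $+1$ elsewhere. The subset is a Hadamard difference set exactly when
\[
DD^*=|G|.
\]
Let $\Had$ be the class of groups containing such a set. We write the order of a member of $\Had$ as $4^tm^2$, where $m$ is odd.

Most is known when $m=1$. Turyn \cite{turyn} and Dillon \cite{dillon} excluded the $2$-groups having a large cyclic or dihedral quotient, and Kraemer \cite{kraemer} settled the abelian case. Extending work of Drisko \cite{drisko} and of Davis and Jedwab \cite{dj}, Applebaum et al.\ introduced signature sets and proved the following.

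\begin{thm}[Applebaum et al.\ 2023 \cite{app}]
Let $2\le r\le d+1$. A group of order $2^{2d+2}$ lies in $\Had$ if it has a normal abelian subgroup of index $2^r$ and rank $r$ whose exponent divides $2^{d-r+2}$.
\end{thm}

They also found that $56{,}049$ of the $56{,}092$ groups of order $256$ lie in $\Had$, and noted that they could not estimate what proportion of larger groups their theorem covers. They proposed developing signature sets on nonabelian groups, and reaching new groups whose order is not a power of~$2$.

For $m>1$ the evidence has looked much less favourable. The constructions of Xia \cite{xia} and Chen \cite{chen} completed a series of results giving abelian examples for all $N=2^i3^js^2$, and Smith \cite{smith} found a nonabelian example with $N=5$. Further examples appear in \cite{transfer,gauss}. As far as we know, the squarefree part of $N$ divides $30$ in every published construction. Nonexistence results are plentiful. For instance, Turyn's exponent bound \cite{turyn} excludes $C_{p^2}\times C_2^{2t}$ for every odd prime $p$ and every $t$, and Schmidt \cite{schmidt} has excluded all groups of order $4p^2$ for primes $p\equiv3\pmod 4$ with $p\ge7$.

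We show that, whatever the odd part, nonexistence becomes the exception once $t$ is large.

\begin{thm}[Main Result]\label{main}
Let $m$ be an odd positive integer. Among the isomorphism types of groups of order $4^tm^2$, the proportion lying in $\Had$ tends to $1$ as $t\to\infty$.
\end{thm}

\begin{cor}\label{square}
Among the isomorphism types of groups whose order is a square not exceeding $x$, the proportion lying in $\Had$ tends to $1$ as $x\to\infty$.
\end{cor}

The constructive part of the proof is the following criterion.

\begin{thm}\label{crit}
For each odd $m$ there are integers $\ell$ and $C$ with the following property. Let $G$ be a group of order $4^tm^2$, and let $Z$ be a central elementary abelian $2$-subgroup. Suppose that
\begin{enumerate}[$(i)$]
\item $G$ has a normal subgroup $F\ge Z$ such that $G/F$ is an elementary abelian $2$-group of order at least $|Z|\,(2|F:Z|)^C$;
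\item $G$ has a $2$-subgroup $L=\gen{Z,u_1,\dots,u_\ell,v_1,\dots,v_\ell}$ centralizing a Sylow $p$-subgroup of $G$ for each odd prime $p$, such that $L/Z$ is elementary abelian and the $\ell^2$ commutators $[u_i,v_j]$ are independent in $Z$.
\end{enumerate}
Then $G\in\Had$.
\end{thm}

The idea is that a sum of $w$ pairwise anticommuting skew unitaries is $\sqrt w$ times a unitary, for \emph{every} integer $w$. Condition $(ii)$ supplies such unitaries in most components of the group ring, and so provides blocks of odd weight $m^2$ whose supports can be placed almost freely. Anticommuting matrices are a classical tool in the asymptotic theory of Hadamard matrices; see Craigen \cite{craigen}, and de Launey and Smith \cite{dls} for the cocyclic case. Three further difficulties arise here. Some components of the group ring are commutative, the blocks must be shared equally among an odd number of cosets, and the group is given rather than chosen.

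Section~\ref{sec:sig} reduces the problem to twisted group rings. Section~\ref{sec:pta} covers most of a Sylow $2$-subgroup by a product of perfect ternary arrays. Section~\ref{sec:odd} covers the rest of the group and proves Theorem~\ref{crit}. Section~\ref{sec:count} describes the structure of almost all groups of order $4^tm^2$, and Section~\ref{sec:main} deduces Theorem~\ref{main} and Corollary~\ref{square}. Section~\ref{sec:future} lists open problems.

Throughout, logarithms have base $2$, and elementary abelian $2$-groups are regarded as vector spaces over ${\rm GF}(2)$ when convenient. We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}y^{-1}xy$.

\section{Signature Sets and Twisted Group Rings}\label{sec:sig}

\begin{defn}
Let $\Gamma$ be a finite group with a central involution $z$, and let $R(\Gamma)=\Z\Gamma/(1+z)$, so that $z=-1$ in $R(\Gamma)$. An element of $R(\Gamma)$ is \emph{flat on} a union $S$ of cosets of $\gen z$ if it is the sum of one element from each of these cosets. We call $(\Gamma,z)$ \emph{admissible} if some $D\in R(\Gamma)$ is flat on $\Gamma$ and satisfies $DD^*=|\Gamma|/2$.
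\end{defn}

The next lemma is the signature set construction of \cite{app} in the case of a central subgroup.

\begin{lemma}\label{sig}
Let $Y$ be a central elementary abelian $2$-subgroup of $G$, and let $Y\le G_1\le G$ with $|G:G_1|=|Y|$. For each character $\chi$ of $Y$, put
\[
\Gamma_\chi=\big(G_1\times\{\pm1\}\big)\big/\{(y,\chi(y)):y\in Y\},
\]
and let $z$ be the image of $(1,-1)$. If every $(\Gamma_\chi,z)$ is admissible, then $G\in\Had$.
\end{lemma}

\begin{proof}
Identify $\chi$ with $\sum_y\chi(y)y\in\Z Y$. These elements are central and pairwise orthogonal, and they satisfy $\chi^*=\chi$, $\chi^2=|Y|\chi$ and $\sum\chi=|Y|$. The ring $R(\Gamma_\chi)$ is the quotient of $\Z G_1$ by the relations $y=\chi(y)$. Admissibility therefore gives a $\{\pm1\}$-valued function $S_\chi$ on a transversal of $Y$ in $G_1$ such that $S_\chi S_\chi^*\chi=|G_1:Y|\chi$. Index a left transversal $\{g_\chi\}$ of $G_1$ in $G$ by the characters. Then $D=\sum g_\chi S_\chi\chi$ is $\{\pm1\}$-valued on $G$, and $DD^*=|G_1|\sum\chi=|G|$.
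\end{proof}

\section{Products of Perfect Ternary Arrays}\label{sec:pta}

If an involution $y$ commutes with $g$, then
\begin{equation}\label{pta}
T=(1+y)+g(1-y)\quad\mbox{satisfies}\quad TT^*=4.
\end{equation}
These perfect ternary arrays, and the idea of multiplying them to form difference sets, are due to Dillon and to Bhattacharya and Smith; see \cite{bs} and \cite{app}. We show that suitable factors always exist in a group with a sufficiently large elementary abelian quotient. First we need a supply of involutions.

\begin{lemma}\label{inv}
Let $F$ be a normal subgroup of a finite group $\Gamma$ such that $W=\Gamma/F$ is an elementary abelian $2$-group and $|F|\le2^f$. Let $P$ be a Sylow $2$-subgroup, let $g_1,\dots,g_k\in\Gamma$, and let $U\le W$ have dimension greater than $(k+2)f$. Then $P$ contains an involution which commutes with every $g_i$ and whose image in $W$ is a nonzero vector of $U$.
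\end{lemma}

\begin{proof}
The group $P$ maps onto $W$. The conjugates of $g_i$ lie in $g_iF$, so $|P:C_P(g_i)|\le2^f$. Let $Q$ consist of the elements of $P$ that centralize every $g_i$ and map into $U$. Then $\overline Q=Q/(Q\cap F)$ has order greater than $2^{2f}$.

By the Frobenius--Schur formula, the number of solutions of $x^2=1$ in $Q$ is $\sum_\psi\nu(\psi)\psi(1)$, where $\psi$ runs over the irreducible characters and $\nu(\psi)\in\{0,\pm1\}$ is the indicator. The characters of $\overline Q$ act on the $\psi$ by multiplication, preserving degree and indicator. Those fixing $\psi$ are constituents of $\psi\overline\psi$, so there are at most $\psi(1)^2$ of them. Hence the product of $\psi(1)$ and the length of the orbit of $\psi$ is a power of $2$ which is at least
\[
\max\big(\psi(1),\,|\overline Q|/\psi(1)\big)\ge|\overline Q|^{1/2}>2^f.
\]
The number of solutions is thus a positive multiple of a power of $2$ exceeding $|F|$, and so some solution lies outside $F$.
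\end{proof}

We use Rado's theorem \cite{rado}: if subspaces $C_1,\dots,C_r$ satisfy $\dim\sum_{i\in I}C_i\ge|I|$ for every set $I$ of indices, then there are linearly independent vectors $c_i\in C_i$.

\begin{prop}\label{match}
Let $A\le F$ be normal subgroups of a $2$-group $P$, and let $|F|\le2^f$ for a positive integer $f$. Suppose that $W=P/F$ is elementary abelian of dimension $d\ge19f$ and that $|P:A|$ is a square. Then there is a $\{\pm1\}$-valued function $V$ on a transversal of $A$ in $P$ such that $VV^*=|P:A|$ in $\Z P$.
\end{prop}

\begin{proof}
Take a series from $A$ to $F$ of normal subgroups of $P$ with factors of order $2$, and let $b_1,\dots,b_l$ represent the nontrivial elements of these factors. Then $l\le f$, and $r=(d-l)/2$ is an integer with $r\ge9f$.

We choose $r+l=d-r$ involutions with independent images in $W$, one at a time. At each stage the span of the earlier images has a complement of dimension greater than $3f$. By Lemma~\ref{inv}, each new involution can therefore be required to commute with one prescribed element.

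Choose $y_1',\dots,y_l'$ so that $y_i'$ commutes with $b_i$. Call the other involutions $y_1,\dots,y_r$, and let $C_i$ be the image of $C_P(y_i)$ in $W$; it has codimension at most $f$. We arrange that
\begin{equation}\label{escape}
\mbox{every hyperplane of $W$ fails to contain at least $f$ of the $C_i$.}
\end{equation}
Choose $y_1,\dots,y_f$ freely. Then \eqref{escape} can fail only for a hyperplane containing one of $C_1,\dots,C_f$, and there are at most $f2^f\le4^f$ of these. Take independent uniformly random $w_1,\dots,w_{8f}\in P$, and for each such hyperplane $\Pi$ let $e(\Pi)$ count the $w_j$ whose image is outside $\Pi$. The expected value of $\sum_\Pi2^{-e(\Pi)}$ is at most $4^f(3/4)^{8f}<2^{-f}$. So the $w_j$ can be chosen with every $e(\Pi)>f$. Choose $y_{f+j}$ to commute with $w_j$, and choose any remaining $y_i$ freely. This gives \eqref{escape}.

Let $\overline W$ be the quotient of $W$ by the span of all the chosen involutions, so that $\dim\overline W=r$. The images of the $C_i$ in $\overline W$ satisfy Rado's condition. Indeed, if $1\le|I|\le r-f$ then a single $C_i$ is large enough, and if $|I|>r-f$ then $\sum_{i\in I}C_i=W$ by \eqref{escape}. Hence there are $g_i\in C_P(y_i)$ whose images form a basis of $\overline W$.

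Let $V$ be the product of the elements \eqref{pta} for the pairs $(b_i,y_i')$ and $(g_i,y_i)$. Then $VV^*=4^{r+l}=|P:A|$. The members of these pairs represent, once each, the factors of a central series from $A$ to $P$ with factors of order $2$. By induction on the length of the series, the subproducts of such representatives, taken in any fixed order, form a transversal of $A$. These subproducts are the terms of $V$.
\end{proof}

\section{Covering the Odd Part}\label{sec:odd}

Fix an odd $m$. Put $M=m^2$, define $k$ by $2^{k-1}<m\le2^k$, and choose
\begin{equation}\label{const}
q=2^a\ge5M^5,\qquad \ell=a(4M+4).
\end{equation}
Suppose $A$ is a central elementary abelian subgroup of a $2$-group $B$ and $B/A$ is elementary abelian. A character $\lambda$ of $A$ then gives a quadratic form $x\mapsto\lambda(x^2)$ on $B/A$, with associated alternating form $(x,y)\mapsto\lambda([x,y])$. The \emph{rank of $\lambda$ on $B$} is the rank of this alternating form.

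\begin{prop}\label{gadget}
Let $\Gamma$ be a group with a Sylow $2$-subgroup $P$ of index $M$, a central elementary abelian subgroup $A$ of order $2q$, and an involution $z\in A$. Suppose there are subgroups $P_1,E,B,K$ such that
\begin{enumerate}[$(i)$]
\item $P=P_1\rtimes E$, where $E$ is elementary abelian of order $q$;
\item $A\le B\le P_1$, the group $B/A$ is elementary abelian, and each nontrivial character of $A/\gen z$ has rank at least $4M+4$ on $B$;
\item $K$ contains a Sylow $p$-subgroup of $\Gamma$ for each odd $p$, and $K\cap P\le P_1$;
\item $E$, $B$ and $K$ centralize one another.
\end{enumerate}
Then there is $X\in R(\Gamma)$ with $XX^*=Mq^2$ which is flat on a union of cosets of $A$, one from each left coset of $P_1$ in $\Gamma$.
\end{prop}

\begin{proof}
Let $\Omega=\Gamma/P$. The index of $K$ is a power of $2$, so $K$ is transitive on $\Omega$. The left cosets of $P_1$ are the sets $h\tau P_1$ with $h\in K$ and $\tau\in E$. By $(i)$ and $(iii)$ they correspond bijectively to the pairs $(hP,\tau)\in\Omega\times E$. We call these pairs \emph{cells}, and call $\tau$ the \emph{tag} of the cell. There are $q$ cells over each point of $\Omega$.

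Let $\Lambda$ be the set of the $q$ characters of $A$ with $\lambda(z)=-1$. Put $\widehat\lambda=\sum\lambda(x)x\in R(\Gamma)$, summed over a transversal of $\gen z$ in $A$. These elements are central, self-adjoint and pairwise orthogonal, with $\widehat\lambda^2=q\widehat\lambda$ and $\sum\widehat\lambda=q$. We shall construct
\begin{equation}\label{Xform}
X=\sum_{\lambda\in\Lambda}X_\lambda\widehat\lambda,\qquad\mbox{where}\quad X_\lambda X_\lambda^*\widehat\lambda=M\widehat\lambda,
\end{equation}
allowing rational coefficients in the $X_\lambda$. This gives $XX^*=Mq^2$. For $h\in K$, $\tau\in E$ and $b\in B$, the term $\pm h\tau b\widehat\lambda$ is flat on one coset of $A$ in the cell $(hP,\tau)$; we say that it \emph{occupies} this cell. Each cell must be occupied exactly once.

\medskip\noindent\emph{Anticommuting elements.}
By $(ii)$, at most one member of $\Lambda$ has rank less than $2M+2$ on $B$. Call it $\lambda_0$, choosing $\lambda_0$ arbitrarily if there is none. For $\lambda\ne\lambda_0$, the quadratic space $B/A$ contains $M$ mutually orthogonal hyperbolic planes. Lift their hyperbolic bases to pairs $x_i,y_i\in B$, depending on $\lambda$. From now on, identities concerning $X_\lambda$ are understood after multiplication by $\widehat\lambda$. Thus $x_i^2=y_i^2=1$ and $x_iy_i=-y_ix_i$, while members of different pairs commute. The elements
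\[
\gamma_i=y_1\cdots y_{i-1}x_iy_i\qquad(1\le i\le M)
\]
anticommute in pairs and are skew: $\gamma_i^*=-\gamma_i$. Also $y_1$ anticommutes with $\gamma_1$ and commutes with the other $\gamma_i$. For pairwise anticommuting skew elements $s_i$ we have
\begin{equation}\label{cliff}
\Big(\sum s_i\Big)\Big(\sum s_i\Big)^*=\sum s_is_i^*.
\end{equation}
We use three types of block. All tags chosen for blocks of the first two types are to be distinct.

\medskip\noindent\emph{Type 1: blocks that deal with $\lambda_0$.}
Take a quotient $\overline A$ of $A/\gen z$ of order $2^{k+1}$, and a function $\varphi\colon\overline A\to\{\pm1\}$ taking the value $-1$ exactly $2^k-m$ times. Expand $\varphi=2^{-k}\sum c_\mu\mu$ in the characters $\mu$ of $\overline A$. The $c_\mu$ are integers, and
\[
c_1=m,\qquad |c_\mu|\le2^k-m<m\quad(\mu\ne1),\qquad\sum c_\mu^2=4^k.
\]
Let $E_1\le E$ have order $4^k$. A product of $k$ elements \eqref{pta} gives a $\{\pm1\}$-valued function $U$ on $E_1$ with $U^*=U$ and $U^2=4^k$. For each $\mu$, put
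\[
X_{\lambda_0\mu}=2^{-k}c_\mu U+\sum_{i=1}^{M-c_\mu^2}\gamma_i\tau_i,
\]
with tags $\tau_i\in E\setminus E_1$. The sum is empty when $\mu=1$, so no $\gamma_i$ is needed for $\lambda_0$. The first term is self-adjoint and commutes with the sum, which is skew. The cross terms therefore cancel, and \eqref{Xform} follows from \eqref{cliff}.

The terms involving $U$ together contribute $U\sum\varphi(x)\lambda_0(x)x$ to $X$, where $x$ runs over a transversal of $\gen z$ in $A$. This is flat on $E_1A$, and occupies $4^k$ cells. So the Type 1 blocks occupy $4^k+\sum(M-c_\mu^2)=2^{k+1}M$ cells in all, each lying over the point $P\in\Omega$.

\medskip\noindent\emph{Type 2: blocks that meet three cosets of $P$.}
These are used only when $m>1$. Let $g\in K$ have odd order greater than $1$, let $h\in K$, and put $\omega=hP$. For a character $\lambda$ not yet used, put
\[
\sigma=\gamma_1\big((\tau+y_1\tau')g+(\tau-y_1\tau')g^{-1}\big),\qquad
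X_\lambda=\Big(\sigma+\sum_{i=2}^{M-3}\gamma_i\tau_i\Big)h.
\]
Since $\gamma_1$ is skew and anticommutes with $y_1$, we have $\sigma^*=-\sigma$. The elements $\tau\pm y_1\tau'$ have product $0$ and their squares add to $4$, so $\sigma\sigma^*=4$. Moreover $\sigma$ anticommutes with each $\gamma_i\tau_i$ for $i\ge2$. Hence \eqref{Xform} holds. The numbers of cells that this block occupies over the points of $\Omega$ are the coefficients of
\[
M\omega+2(g\omega+g^{-1}\omega-2\omega)\in\Z\Omega.
\]

Call $g\omega+g^{-1}\omega-2\omega$ a \emph{move}. Let $J\le\Z\Omega$ be generated by the moves, and let ${\bf1}=\sum_{\omega\in\Omega}\omega$. A Sylow $p$-subgroup $S$ of $K$, with $p$ odd, acts freely on $\Omega$. Pairing each nonidentity element with its inverse shows that the sum of the $S$-orbit of $\omega$ lies in $|S|\omega+J$. Thus ${\bf1}\in J+|S|\,\Z\Omega$. The numbers $|S|$ are pairwise coprime with product $M$, so ${\bf1}\in J+M\Z\Omega$ by the Chinese remainder theorem.

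There are at most $M^3$ distinct moves. Reducing coefficients modulo $M$, we obtain a list of fewer than $M^4$ moves whose sum is congruent to $(q/2){\bf1}$ modulo $M$. Use one Type 2 block for each move in the list.

The blocks of the first two types use at most $2^{k+1}+M^4\le5M^4$ characters and occupy at most $5M^5\le q$ cells. So there are enough characters and enough tags.

\medskip\noindent\emph{Type 3: blocks that fill the remaining cells.}
The number of occupied cells over each point of $\Omega$ is now congruent to $q$ modulo $M$. The unoccupied cells can therefore be partitioned into sets of size $M$, each lying over a single point. So far we have occupied $M$ times as many cells as we have used characters, and so the number of these sets equals the number of unused characters. Match them, and give the character matched with $\{(hP,\tau_1),\dots,(hP,\tau_M)\}$ the block
\[
X_\lambda=h\sum_{i=1}^M\gamma_i\tau_i.
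\]
This satisfies \eqref{Xform} by \eqref{cliff}. Every cell is now occupied exactly once.
\end{proof}

\begin{example}
Let $m=3$, so that $k=2$. Take $\varphi$ to be $-1$ only at the identity of $\overline A\cong C_2^3$. The Type 1 blocks are $\frac34U$, and seven blocks of the form $-\frac14U+\gamma_1\tau_1+\dots+\gamma_8\tau_8$. Their fractional terms combine to give coefficients $\pm1$ in $16$ cells, and their other terms occupy $56$ cells. This is how the factor $3$ enters a component of the group ring that may be commutative.
\end{example}

\begin{proof}[Proof of Theorem~\ref{crit}]
Take $a,q,\ell$ from \eqref{const}, and put $C_0=M+4\ell+2a+20$ and $C=(a+2)C_0$.

Since the $[u_i,v_j]$ are independent, there is a homomorphism from $Z$ onto $C_2^a$ which kills $[u_i,v_j]$ for $i\ne j$ and sends exactly $4M+4$ of the $[u_i,v_i]$ to each member of a basis. Let $Y$ be its kernel. Since $|G:FL|\ge2^{-2\ell}|G:F|\ge|Y|$, there is a subgroup $G_1\ge FL$ of index $|Y|$ in $G$. By Lemma~\ref{sig}, it suffices to show that $(\Gamma,z)$ is admissible for each $\Gamma=\Gamma_\chi$.

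Let $A$, $B$, $F_1$ be the images in $\Gamma$ of $Z\times\{\pm1\}$, $L\times\{\pm1\}$, $F\times\{\pm1\}$. Then $A$ is central and elementary abelian of order $2q$. By the choice of $Y$, each nontrivial character of $A/\gen z\cong Z/Y$ has rank at least $4M+4$ on $B$. Let $K$ be generated by the images of the Sylow subgroups in $(ii)$. It lies in $F_1$, centralizes $B$, and has a generating set of size at most $M$. Let $P\ge B$ be a Sylow $2$-subgroup of $\Gamma$.

Put $f=\lceil\log|F_1|\rceil$. As $|F_1|=2q|F:Z|$, we have $f\le(a+2)\log(2|F:Z|)$. By $(i)$, the space $W=\Gamma/F_1$ therefore has dimension at least $C_0f$. Applying Lemma~\ref{inv} $a$ times gives pairwise commuting involutions in $P$ which centralize $B$ and $K$, and whose images in $W$ are independent modulo the image of $B$. They generate an elementary abelian group $E$ of order $q$. Choose a complement $W_1$ to the image of $E$ in $W$ that contains the image of $B$, and let $P_1$ be its preimage in $P$.

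Proposition~\ref{gadget} now gives an element $X$. Since $|\Gamma|/2=|G|/|Y|^2$ is a square and equals $Mq^2|P_1:A|$, the index $|P_1:A|$ is a square. Also $\dim W_1\ge19f$. Proposition~\ref{match}, applied to $A\le P_1\cap F_1\le P_1$, gives an element $V$. The product $D=XV$ is flat on $\Gamma$, and $DD^*=Mq^2|P_1:A|=|\Gamma|/2$.
\end{proof}

\section{The Structure of Almost All Groups}\label{sec:count}

In this section $m$ is fixed, $n=2t$ tends to infinity, and $G$ ranges over the isomorphism types of groups of order $2^nm^2$. Implied constants may depend on $m$. Write $\gnu(v)$ for the number of groups of order $v$. Higman \cite{higman} proved that
\begin{equation}\label{hig}
\gnu(2^n)\ge2^{\frac2{27}n^3-O(n^2)},
\end{equation}
and the same bound holds for $\gnu(2^nm^2)$ by taking direct products. Call a class of groups \emph{negligible} if, for some $\eta>0$ and all large $n$, it has at most $2^{(2/27-\eta)n^3}$ members of order $2^nm^2$. The constant $2/27$ is the maximum of $\frac12x^2(1-x)$ on $[0,1]$, attained only at $x=2/3$.

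Sims \cite{sims} showed that the constant in \eqref{hig} is sharp. We need to know what near-equality in his bound implies. We follow his plan of starting from a subgroup with few generators, but give a self-contained argument.

\begin{prop}\label{structure}
Let $\delta>0$. Outside a negligible class, $G$ has a central elementary abelian $2$-subgroup $Z$ and a normal subgroup $F\ge Z$ such that $G/F$ is an elementary abelian $2$-group and
\[
|F:Z|\le2^{\delta n},\qquad\big|\log|Z|-n/3\big|\le\delta n.
\]
\end{prop}

We bound the size of a class by the number of bits needed to specify its members. Let $Q$ be the largest normal $2$-subgroup of $G$, and let $T$ be a transversal of $Q$. As $Q$ is the kernel of the action on the cosets of a Sylow $2$-subgroup, $|T|\le b$, where $b=(m^2)!$. Given $Q$, a further $O(n^2)$ bits specify $G$: record the action of $T$ on generators of $Q$, and the products of members of $T$.

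A group of order $2^i\le2^n$, together with a list of $r$ generators, can be specified by $O(rn^2)$ bits. To see this, suppose that a normal subgroup of the free group of rank $r$ is normally generated by $j$ elements. It has fewer than $2^j$ subgroups of index $2$ that are normal in the free group, and each of these is normally generated by $j+r$ elements. Now descend a chief series.

Write $\Phi(Q)$ for the Frattini subgroup of $Q$, which is generated by the squares.

\begin{lemma}\label{few}
Let $\epsilon>0$. Outside a negligible class, $\Phi(Q)$ is contained in a subgroup of $Q$ generated by at most $\epsilon n$ elements.
\end{lemma}

\begin{proof}
Suppose there is no such subgroup. Choose $r$ and an $r$-generator subgroup $H\le Q$ to maximize $\log|H|-rn^{1/3}$. Then $r\le n^{2/3}$, and adjoining any $j$ elements to $H$ multiplies its order by at most $2^{jn^{1/3}}$. Put $|Q:H|=2^e$ and $u=\lfloor\epsilon n/3\rfloor$.

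Starting from $H_0=H$, for $1\le i\le2u$ choose $w_i\in Q$ with $w_i^2\notin H_{i-1}$, and put $H_i=\gen{H_{i-1},w_i}$. Our supposition makes this possible for large $n$, and $|H_i:H_{i-1}|\ge4$. Refine this chain to $H=Q_0<Q_1<\dots<Q_e=Q$ with all indices equal to $2$, and choose $x_j\in Q_j\setminus Q_{j-1}$.

Each $Q_{j-1}$ is generated by $H$ and a set $Y_j$, chosen as follows. If $Q_{j-1}\ge H_u$, take $w_1,\dots,w_u$ together with those $x_i\notin H_u$ having $i<j$; this set has size at most $j-1-u$. Otherwise take $x_1,\dots,x_{j-1}$. The first case occurs for at least $2u$ values of $j$, so
\[
\sum_j|Y_j|\le\tfrac12e^2-2u^2.
\]
Divide the elements $x_i$ and $w_i$ into $O(\sqrt n)$ batches of size at most $\sqrt n$. Any two batches generate, together with $H$, a subgroup $J$ satisfying $\log|J:H|\le2n^{5/6}$. There are $O(n)$ such subgroups $J$.

Record $H$ with its generators, and the positions of the $H_i$ in the refined chain. An element of $Q$ is then named by at most $n$ bits, through its normal form $hx_1^{i_1}\cdots x_e^{i_e}$ with $h\in H$ and exponents in $\{0,1\}$. Record the names of the $w_i$, of the $x_j^2$, and of the conjugates of the generators of $H$ by the $x_j$. For each $J$, also name one element of each nonempty set $J\cap(Q_j\setminus Q_{j-1})$. All this takes $O(n^{17/6})$ bits.

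Suppose that $Q_{j-1}$ has been reconstructed. Then every $J\cap Q_{j-1}$ is known. To reconstruct $Q_j$, it remains to specify $y^{x_j}$ for each $y\in Y_j$. This element lies in $J\cap Q_{j-1}$, where $J$ comes from the batches of $y$ and $x_j$, and so costs at most $n-e+2n^{5/6}$ bits. The total cost of $G$ is at most
\[
\big(\tfrac12e^2-2u^2\big)(n-e)+O(n^{17/6}).
\]
The maximum of $(\frac12x^2-\frac29\epsilon^2)(1-x)$ on $[0,1]$ is less than $2/27$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
Fix $0<\theta<1/12$, and let $\epsilon$ be sufficiently small in terms of $\theta$ and $m$. Take the subgroup in Lemma~\ref{few}, and form the product $H$ of its conjugates under $T$. Then $H$ is normal in $G$, has at most $b\epsilon n$ generators, and satisfies $\Phi(Q)\le H\le Q$. Let $x_1,\dots,x_e$ lift a basis of $V=Q/H$; we are free to choose these elements.

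The \emph{basic data} consist of $H$, the automorphisms of $H$ induced by the $x_i$ and by $T$, the squares $x_i^2$, and the normal forms of the $x_i^g$ for $g\in T$ and of the products of members of $T$. They cost $O(\epsilon n^3)$ bits. Together with the commutators $c_{ij}=[x_i,x_j]\in H$ for $i<j$, they determine $G$. Allowing $n-e$ bits for each commutator costs at most $\frac12e^2(n-e)\le\frac2{27}n^3$ bits. Hence, outside a negligible class,
\begin{equation}\label{e}
|e-2n/3|\le\theta n.
\end{equation}
Assume \eqref{e}. Any class in which we can save $\eta n^3$ of the bits allowed for the commutators, with $\eta>0$ depending only on $\theta$, is negligible. We discard three such classes in turn.

\medskip\noindent\emph{Class 1: $\dim[V,g]>\theta n$ for some $g\in T$.}
Take a maximal independent list $v_1,v_1^g,\dots,v_r,v_r^g$ in $V$, with span $U$. By maximality, each $v\in V$ has one of $v$, $v^g$, $v+v^g$ in $U$. If $2r\le e-2$, then the first two possibilities account for less than half of $V$. The third defines a subspace, which must then be $V$, and so $[V,g]\le U$. Whether or not $2r\le e-2$, we conclude that $2r>\theta n$. Choose the lifts so that $x_{2i}=x_{2i-1}^g$ for $i\le r$. Then $c_{2i,2j}=c_{2i-1,2j-1}^g$, which saves $\binom r2(n-e)$ bits.

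\medskip\noindent\emph{Class 2: $|H:C_H(g)|>2^{\theta n}$ for some $g\in T$.}
Outside Class 1 we have $\dim C_V(g)\ge n/2$. So we may assume that $x_i^g=x_ih_i$, with $h_i\in H$, for $i\le n/2$. For $i<j\le n/2$, the basic data determine the automorphism of $H$ induced by $c_{ij}$, and also the equation
\[
c_{ij}^g=\big(h_j^{x_i}h_i\big)^{-1}\,c_{ij}\,h_i^{x_j}h_j.
\]
Two candidates for $c_{ij}$ therefore differ by a central element of $H$ fixed by $g$. This saves at least $\theta n$ bits for each such pair.

\medskip
Put $Q_i=\gen{H,x_1,\dots,x_i}$ and $C_i=C_H(Q_i)$. The $C_i$ form a descending chain of abelian normal subgroups of $Q$. Put $Z_i=\{c\in C_i:c^2=1\}$. The last of these groups, $Z_e$, does not depend on the basis.

\medskip\noindent\emph{Class 3: $|H:Z_e|>2^{\theta n}$.}
As long as $Z_{i-1}\ne Z_e$, choose $x_i$ so that it does not centralize $Z_{i-1}$. Then $|H:Z_i|\ge2^{\theta n}$ for all $i\ge\theta n$. Record the $c_{ij}$ in order of increasing $j$, and for each $j$ in order of increasing $i$. When $c_{ij}$ is reached, we know the group $Q_{j-1}$ and the action of $x_j$ on $Q_{i-1}$. Hence we know the square of $w=x_i^{x_j}=x_ic_{ij}$, and the action of $w$ on $Q_{i-1}$.

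Any other candidate for $w$ has the form $wc$, where $c\in C_{i-1}$ and $c^w=c^{-1}$. Such elements $c$ form a subgroup of $C_{i-1}$ that meets $C_i$ in $Z_i$. So there are at most $|C_{i-1}:C_i|\,|Z_i|$ candidates. The first factors cost at most $n^2$ bits altogether, and the second factors save at least $\theta n$ bits for each pair with $i\ge\theta n$.

\medskip
Now suppose that $G$ lies in none of these classes. The subgroup $Z$ of $Z_e$ centralized by $T$ is central in $G$, and $|H:Z|\le2^{(b+1)\theta n}$. Let $F_0$ be the preimage in $Q$ of $[V,G]=\sum_{g\in T}[V,g]$, so that $|F_0:H|\le2^{b\theta n}$. The group $Q/F_0$ is elementary abelian and central in $G/F_0$. Hence $F=\gen{F_0,T}$ is normal in $G$, the quotient $G/F$ is an elementary abelian $2$-group, and $|F:F_0|\le b2^{b^2}$. Finally, $\log|H|=n-e-O(1)$. By \eqref{e}, the proposition follows on taking $\theta$ small enough.
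\end{proof}

\section{Proof of Main Result}\label{sec:main}

Proposition~\ref{structure} will give condition $(i)$ of Theorem~\ref{crit}. We obtain condition $(ii)$ by varying the central extension while keeping $G/Z$ fixed.

Fix one representative $\overline G$ of each isomorphism type of finite group. An \emph{extension pair} consists of such a group $\overline G$ and a class in $H^2(\overline G,C_2^s)$ for some $s$, with trivial action. It determines a central extension $G$ of $\overline G$. A pair giving $G$ is determined by an injection $C_2^s\to G$ and a surjection $G\to\overline G$. Since $G$ has at most $\log|G|$ generators,
\begin{equation}\label{pairs}
\mbox{each group of order $2^nm^2$ arises from at most $2^{O(n^2)}$ extension pairs.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=2t$ be large, take $\ell$ and $C$ from Theorem~\ref{crit}, and let $\delta>0$ be small in terms of $m$. By Proposition~\ref{structure} and \eqref{hig}, almost every group $G$ of order $2^nm^2$ arises from an extension pair with the following properties: $|s-n/3|\le\delta n$, and $\overline G$ has a normal subgroup $\overline F$ of order at most $2^{\delta n}$ for which $W=\overline G/\overline F$ is an elementary abelian $2$-group. Then $\dim W\ge(2/3-2\delta)n$. For small $\delta$, every central extension of $\overline G$ by $Z=C_2^s$ therefore satisfies condition $(i)$.

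Fix such $\overline G$, $\overline F$ and $s$. Let $S$ be the union of one Sylow $p$-subgroup of $\overline G$ for each odd $p$, so that $|S|\le m^2$. Write $W=W'\oplus W''$ with both dimensions at least $n/4$, and put $r=\lfloor n/(8\ell)\rfloor$. Choose involutions $u_i^\alpha$ and $v_j^{\alpha\beta}$ in $\overline G$, for $1\le i,j\le\ell$ and $1\le\alpha,\beta\le r$, such that
\begin{enumerate}[$(a)$]
\item all of them centralize $S$;
\item the $r\ell$ elements $u_i^\alpha$ have independent images in $W'$;
\item for each $\alpha$, the $r\ell$ elements $v_j^{\alpha\beta}$ have independent images in $W''$;
\item for each $(\alpha,\beta)$, the $2\ell$ elements $u_i^\alpha,v_j^{\alpha\beta}$ commute in pairs.
\end{enumerate}
Each successive involution must commute with at most $m^2+2\ell$ given elements, and must have nonzero image in a given subspace of dimension at least $n/8$. Lemma~\ref{inv} provides it when $\delta$ is small.

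Write $Z$ additively, and consider the extension $G$ defined by a cocycle $\phi$. Lifts of commuting elements $u,v\in\overline G$ have commutator $\phi(u,v)-\phi(v,u)$. Call $(\alpha,\beta)$ \emph{successful} if the $\ell^2$ commutators arising from the pairs $(u_i^\alpha,v_j^{\alpha\beta})$ are independent. In that case let $L$ be the preimage in $G$ of the group generated by the elements in $(d)$. Each member of $S$ has a unique lift of odd order, which $L$ must centralize. So $L$ satisfies condition $(ii)$, and $G\in\Had$.

Choose a uniformly random bilinear map $\psi\colon W'\times W''\to Z$. Through the projections of $\overline G$ onto $W'$ and $W''$, regard $\psi$ as a cocycle on $\overline G$. Replacing $\phi$ by $\phi+\psi$ adds $\psi(u_i^\alpha,v_j^{\alpha\beta})$ to the corresponding commutator. By $(b)$ and $(c)$, all these values are independent and uniformly distributed in $Z$. The pairs $(\alpha,\beta)$ therefore fail independently, each with probability at most $2^{\ell^2-s}$. All of them fail with probability at most
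\[
2^{-(s-\ell^2)r^2}\le2^{-\eta n^3},
\]
where $\eta>0$ depends only on $m$. Averaging over $\phi$, at most this proportion of the classes in $H^2(\overline G,Z)$ give a group outside $\Had$.

Sum over $\overline G$ and $s$. By \eqref{pairs}, the number of groups outside $\Had$ that arise from these extension pairs is at most
\[
2^{-\eta n^3+O(n^2)}\,\gnu(2^nm^2),
\]
which is a vanishing proportion of $\gnu(2^nm^2)$.
\end{proof}

For the corollary we use two bounds of Pyber \cite{pyber}. If $v=\prod p^{a_p}$ and $\mu=\max a_p$, then
\begin{equation}\label{pyb}
\gnu(v)\le v^{O(\mu)}\prod_p\gnu(p^{a_p}),\qquad\gnu(v)\le v^{\frac2{27}\mu^2+O(\mu^{5/3})},
\end{equation}
with absolute implied constants. We also use the elementary bound $\gnu(p^a)\le p^{a^3}$; see \cite{higman}.

\begin{proof}[Proof of Corollary~\ref{square}]
Let $n$ be the even integer with $2^n\le x<2^{n+2}$. Write a square $v\le x$ as $2^{n-j}m^2$ with $m$ odd, so that $m^2<2^{j+2}$. We claim that there is a constant $j_0$ such that, for large $n$,
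\begin{equation}\label{tail}
\gnu(v)\le2^{-n^2}\gnu(2^n)\qquad\mbox{whenever $j\ge j_0$}.
\end{equation}
If $j>n/10$ then $\mu\le0.9n$, and \eqref{tail} follows from \eqref{hig} and the second bound in \eqref{pyb}.

Suppose that $j\le n/10$. By Proposition~\ref{structure} with $m=1$, at least half of the groups $Q$ of order $2^{n-j}$ have $d=\dim Q/\Phi(Q)\ge n/2$. For such $Q$, the inflation--restriction sequence gives
\[
\dim H^2(Q,C_2)\ge\tfrac12d(d+1)-n\ge n^2/9.
\]
Counting central extensions by $C_2^j$ and using \eqref{pairs}, we get $\gnu(2^n)\ge2^{jn^2/9-O(n^2)}\gnu(2^{n-j})$. The first bound in \eqref{pyb} now yields
\[
\gnu(v)/\gnu(2^n)\le2^{-jn^2/9+(j+2)^3+O(n^2)},
\]
which proves \eqref{tail}.

There are fewer than $2^{n+2}$ orders $v$, so those with $j\ge j_0$ contribute a vanishing proportion of the groups. For the other orders, $m$ is bounded and $n-j\to\infty$, and Theorem~\ref{main} applies.
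\end{proof}

\section{Future Directions}\label{sec:future}

Theorem~\ref{main} is asymptotic. It does not list the exceptional groups, and our proof needs $t$ to be very large compared with $m$. We suggest three problems.

\begin{enumerate}[P1.]
\item Determine how quickly $m$ may grow with $t$ in Theorem~\ref{main}. Does the conclusion hold uniformly for $m\le2^{ct}$, for some constant $c>0$?
\item For fixed $m$ and large $t$, describe the groups of order $4^tm^2$ outside $\Had$. Must each have an abelian subgroup of bounded index, or else a cyclic or dihedral quotient of order at least a constant multiple of $2^t$?
\item Find an analogue of Proposition~\ref{gadget} for semiregular relative difference sets whose forbidden subgroup has order greater than $2$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{app} T.~Applebaum, J.~Clikeman, J.~A.~Davis, J.~F.~Dillon, J.~Jedwab, T.~Rabbani, K.~Smith and W.~Yolland, Constructions of difference sets in nonabelian 2-groups, \emph{Algebra Number Theory} 17 (2023), 359--396.
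\bibitem{bs} C.~Bhattacharya and K.~W.~Smith, Factoring $(16,6,2)$ Hadamard difference sets, \emph{Electron. J. Combin.} 15 (2008), R112.
\bibitem{chen} Y.~Q.~Chen, On the existence of abelian Hadamard difference sets and a new family of difference sets, \emph{Finite Fields Appl.} 3 (1997), 234--256.
\bibitem{craigen} R.~Craigen, Signed groups, sequences, and the asymptotic existence of Hadamard matrices, \emph{J. Combin. Theory Ser. A} 71 (1995), 241--254.
\bibitem{dj} J.~A.~Davis and J.~Jedwab, A unifying construction for difference sets, \emph{J. Combin. Theory Ser. A} 80 (1997), 13--78.
\bibitem{dls} W.~de Launey and M.~J.~Smith, Cocyclic orthogonal designs and the asymptotic existence of cocyclic Hadamard matrices and maximal size relative difference sets with forbidden subgroup of size 2, \emph{J. Combin. Theory Ser. A} 93 (2001), 37--92.
\bibitem{dillon} J.~F.~Dillon, Variations on a scheme of McFarland for noncyclic difference sets, \emph{J. Combin. Theory Ser. A} 40 (1985), 9--21.
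\bibitem{drisko} A.~A.~Drisko, Transversals in row-Latin rectangles, \emph{J. Combin. Theory Ser. A} 84 (1998), 181--195.
\bibitem{higman} G.~Higman, Enumerating $p$-groups. I: Inequalities, \emph{Proc. London Math. Soc.} (3) 10 (1960), 24--30.
\bibitem{kraemer} R.~G.~Kraemer, Proof of a conjecture on Hadamard 2-groups, \emph{J. Combin. Theory Ser. A} 63 (1993), 1--10.
\bibitem{pyber} L.~Pyber, Enumerating finite groups of given order, \emph{Ann. of Math.} (2) 137 (1993), 203--220.
\bibitem{rado} R.~Rado, A theorem on independence relations, \emph{Quart. J. Math. Oxford} 13 (1942), 83--89.
\bibitem{gauss} B.~Schmidt, A family of Gauss type Hadamard difference sets, arXiv:2609.07088 (2026).
\bibitem{schmidt} B.~Schmidt, Nonexistence of Hadamard difference sets in groups of order $4p^2$ with $p\equiv3\pmod4$, $p\ge7$, arXiv:2610.37417 (2026).
\bibitem{sims} C.~C.~Sims, Enumerating $p$-groups, \emph{Proc. London Math. Soc.} (3) 15 (1965), 151--166.
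\bibitem{smith} K.~W.~Smith, Non-abelian Hadamard difference sets, \emph{J. Combin. Theory Ser. A} 70 (1995), 144--156.
\bibitem{transfer} E.~Swartz, J.~A.~Davis, J.~Polhill and K.~W.~Smith, Combinatorial transfer: a new method for constructing infinite families of nonabelian difference sets, partial difference sets, and relative difference sets, arXiv:2407.18385 (2024).
\bibitem{turyn} R.~J.~Turyn, Character sums and difference sets, \emph{Pacific J. Math.} 15 (1965), 319--346.
\bibitem{xia} M.-Y.~Xia, Some infinite classes of special Williamson matrices and difference sets, \emph{J. Combin. Theory Ser. A} 61 (1992), 230--242.
\end{thebibliography}
\end{document}
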